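\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\cone}{cone}

\begin{document}
\title[Completeness of homeomorphism of compact metric spaces]{A short proof of the completeness of homeomorphism between compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Zielinski's theorem that homeomorphism of compact metric spaces lies, in Borel reducibility, above all orbit equivalence relations of Polish groups. The reduction is defined directly from an arbitrary Borel action. Its verification needs only textbook facts about Polish groups, Baire category and spheres.
\end{abstract}
\maketitle

\section*{Introduction}
This note concerns the problem of classifying compact metric spaces up to homeomorphism. J. Zielinski showed in \cite{Zie16} that the problem is as hard as any arising from an action of a Polish group. We prove this again, by attaching to each point of a Borel $G$-space an explicit compact space whose homeomorphism type is a complete invariant for the orbit of that point.

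For equivalence relations $\mathsf{E}$ and $\mathsf{F}$ on standard Borel spaces $X$ and $Y$, a \textit{Borel reduction} of $\mathsf{E}$ to $\mathsf{F}$ is a Borel map $f: X \to Y$ such that $x \mathrel{\mathsf{E}} y \iff f(x) \mathrel{\mathsf{F}} f(y)$. A Borel action of a Polish group $G$ on $X$ has an \textit{orbit equivalence relation} $\mathsf{E}^{X}_{G}$, whose classes are the orbits. A relation is called \textit{complete} if it Borel reduces to some orbit equivalence relation and all orbit equivalence relations Borel reduce to it.

Isometry of Polish metric spaces was proved complete by J. D. Clemens, S. Gao and A. S. Kechris \cite{Cle12, GK03}, and from this M. Sabok \cite{Sab16} derived the completeness of affine homeomorphism of Choquet simplexes. The proof in \cite{Zie16} starts from Sabok's theorem and reaches compact spaces through four further reductions. Later, C. Rosendal and Zielinski \cite[Section 4]{RZ18} found a way around Sabok's theorem, and theirs is the simplest earlier proof that we know. They take a complete action of the isometry group of the Urysohn space and reduce it to isomorphism of compact spaces carrying one unary and two binary closed relations. This uses the universality of that group, its topological $2$-generation, and its embedding into a Roelcke precompact group. The relations must then be eliminated by the coding of \cite{Zie16}, with its back-and-forth construction and its extension of homeomorphisms between Z-sets. We prove the theorem without any of these tools.

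\begin{thm}[Zielinski] \label{main}
Let a Polish group $G$ act in a Borel manner on a standard Borel space $X$. Then $\mathsf{E}^{X}_{G}$ is Borel reducible to homeomorphism of compact metric spaces.
\end{thm}

The simplification comes from the observation that the group law need not be coded. A point $x$ determines a sequence of closed sets in a compactification of $G$, from which $g^{-1} \cdot x$ can be read off for generic $g$. A homeomorphism matching the sequences of $x$ and $y$ may have nothing to do with a translation. It still takes some generic $g$ to a generic $g'$, and then $g^{-1} \cdot x = (g')^{-1} \cdot y$. So only subsets have to be coded, and no relations of higher arity. The same argument works after passing to cones. This makes the subsets contractible, so that they can be labeled by multiplying them with spheres.

Several ingredients are borrowed. The closed sets attached to $x$ are those used by H. Becker and Kechris to construct a universal $G$-space \cite[Theorem 2.6.1]{BK96}, here taken in a compactification. Compactifying the acting group, and using that two dense $G_{\delta}$ copies of it must meet, are ideas of \cite{RZ18}, where they serve to recover the group from relations that code its multiplication. Marking a closed set by pieces that accumulate on it is the basic device of \cite{Zie16}, which also suggests using differently shaped pieces for different sets. Cones, and spheres of varying dimension, have been used for other codings, e.g., in \cite{CG19} and \cite{HKS20}.

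\subsection*{Preliminaries}
We let $\mathbb{N} = \{1,2,\dots\}$ and $\mathcal{Q} = [0,1]^{\mathbb{N}}$. For a compact metrizable $Y$, we write $K(Y)$ for the space of its closed subsets with the Vietoris topology. Its Borel sets are generated by the sets $\{A \mid A \cap V \neq \emptyset\}$, for $V$ in any base of $Y$ \cite[12.C]{Kec95}. As usual, homeomorphism of compact metric spaces is regarded as a relation on $K(\mathcal{Q})$. An embedding of $Y$ into $\mathcal{Q}$ induces a continuous map $K(Y) \to K(\mathcal{Q})$ that preserves homeomorphism types, so it suffices to find a reduction with values in some $K(Y)$.

Besides the Baire category theorem, we use the following standard facts.
\begin{itemize}
\item[(a)] A Polish group has a compatible left-invariant metric bounded by $1$ \cite[9.1]{Kec95}.
\item[(b)] A Polish subspace of a metrizable space is $G_{\delta}$ \cite[3.11]{Kec95}.
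\item[(c)] A Borel set differs from some open set by a meager set \cite[11.5]{Kec95}.
\item[(d)] If $X$ is standard Borel, $Y$ is Polish and $B \subseteq X \times Y$ is Borel, then the set of $x$ whose section $B_{x}$ is nonmeager in $Y$ is Borel \cite[16.1]{Kec95}.
\item[(e)] No two of the spheres $\mathbb{S}^{1}, \mathbb{S}^{2}, \dots$ are homotopy equivalent, and none is contractible \cite[Corollary 2.14]{Hat02}.
\end{itemize}

The upper bound that turns Theorem \ref{main} into a completeness statement is an older observation of Kechris and S. Solecki. Every homeomorphism between compact subsets of $(0,1)^{\mathbb{N}}$ extends to $\mathcal{Q}$ \cite[Chapter 5]{vM01}, so an embedding of $\mathcal{Q}$ into $(0,1)^{\mathbb{N}}$ reduces homeomorphism to the orbit equivalence relation of $\operatorname{Homeo}(\mathcal{Q})$ on $K(\mathcal{Q})$. This plays no part in what follows.

\section*{From orbits to compact metric spaces}
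We begin with the coding of subsets. Fix a sequence $(n_{k})_{k \in \mathbb{N}}$ in $\mathbb{N}$ that takes every value infinitely often. Viewing $\mathbb{R}^{2} \subseteq \mathbb{R}^{3} \subseteq \cdots$ as subspaces of the Hilbert space $\ell^{2}$, put
\[ S_{k} = \{ z \in \mathbb{R}^{n_{k}+1} \mid \|z\| = 1/k \}, \qquad S = \{0\} \cup \bigcup_{k} S_{k}. \]
Each $S_{k}$ is an $n_{k}$-sphere and is open in $S$. Every neighborhood of $0$ contains all but finitely many $S_{k}$, so $S$ is compact. For a compact metrizable space $P$ and a sequence $\vec{A} = (A_{1}, A_{2}, \dots)$ of closed subsets of $P$, define
\[ Z(\vec{A}) = (P \times \{0\}) \cup \bigcup_{k} (A_{n_{k}} \times S_{k}) \subseteq P \times S. \]
This set is compact, since its complement $\bigcup_{k} ((P \setminus A_{n_{k}}) \times S_{k})$ is open. It meets a nonempty open rectangle $V \times W$ if and only if either $0 \in W$, or for some $k$ both $A_{n_{k}} \cap V$ and $S_{k} \cap W$ are nonempty. Hence $Z: K(P)^{\mathbb{N}} \to K(P \times S)$ is Borel.

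\begin{prop} \label{coding}
Let $\vec{A}, \vec{B} \in K(P)^{\mathbb{N}}$, and suppose that $P$ and all the $A_{n}$ and $B_{n}$ are nonempty and contractible. Then $Z(\vec{A})$ and $Z(\vec{B})$ are homeomorphic if and only if some $h \in \operatorname{Homeo}(P)$ satisfies $h[A_{n}] = B_{n}$ for all $n$.
\end{prop}

\begin{proof}
Given such an $h$, the map $h \times \mathrm{id}_{S}$ takes $Z(\vec{A})$ onto $Z(\vec{B})$.

For the converse, note that the sets $P \times \{0\}$ and $A_{n_{k}} \times S_{k}$ are the connected components of $Z(\vec{A})$. Indeed, they are connected, and they are the fibers of the continuous function $(p,z) \mapsto \|z\|$, whose range is countable. The component $P \times \{0\}$ is contractible, while $A_{n_{k}} \times S_{k}$ is homotopy equivalent to $\mathbb{S}^{n_{k}}$. By (e), therefore, $P \times \{0\}$ is the only contractible component, and the union of the components homotopy equivalent to $\mathbb{S}^{n}$ is
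\[ Z_{n}(\vec{A}) = A_{n} \times \bigcup \{ S_{k} \mid n_{k} = n \}. \]
As $A_{n}$ is closed and $n_{k} = n$ for infinitely many $k$,
\[ \overline{Z_{n}(\vec{A})} \cap (P \times \{0\}) = A_{n} \times \{0\}. \]
The same holds for $\vec{B}$. So a homeomorphism $Z(\vec{A}) \to Z(\vec{B})$ maps $P \times \{0\}$ onto itself and $Z_{n}(\vec{A})$ onto $Z_{n}(\vec{B})$, and hence maps $A_{n} \times \{0\}$ onto $B_{n} \times \{0\}$. Its restriction to $P \times \{0\}$ gives $h$.
\end{proof}

From now on, fix $G$ and $X$ as in Theorem \ref{main}. We will use the familiar compactification of $G$ by distance functions, and we recall its construction.

\begin{prop} \label{compactification}
There is a compact metrizable space $M$ containing $G$ as a dense $G_{\delta}$ subspace, such that every left translation $g \mapsto ag$ extends to a homeomorphism $\lambda_{a}$ of $M$.
\end{prop}

\begin{proof}
Take a metric $d$ as in (a), and let $L$ be the set of $1$-Lipschitz functions $(G,d) \to [0,1]$, with the topology of pointwise convergence. It is closed in $[0,1]^{G}$, so compact. It is metrizable because its members are determined by their values on a countable dense set. The map $g \mapsto d(g,\cdot)$ is a continuous injection of $G$ into $L$. It is an embedding, since if $d(g_{i},\cdot) \to d(g,\cdot)$, then evaluation at $g$ gives $d(g_{i},g) \to 0$. Identify $G$ with its image and let $M$ be its closure, in which $G$ is $G_{\delta}$ by (b). By left-invariance, $\varphi \mapsto \varphi(a^{-1}\,\cdot\,)$ is a homeomorphism of $L$ that sends $d(g,\cdot)$ to $d(ag,\cdot)$. It therefore restricts to the required homeomorphism of $M$.
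\end{proof}

Choose Borel sets $U_{1}, U_{2}, \ldots \subseteq X$ that separate the points of $X$. For $x \in X$ and $n \in \mathbb{N}$, with category always computed in $M$, define
\begin{align*}
N_{n}(x) &= \{ g \in G \mid g^{-1} \cdot x \in U_{n} \}, \\
C_{n}(x) &= \{ p \in M \mid N_{n}(x) \cap W \text{ is nonmeager for every open } W \ni p \}.
\end{align*}
The set $N_{n}(x)$ is Borel in $M$, so by (c) it differs from an open set $O$ by a meager set. For open $W \subseteq M$, then, $N_{n}(x) \cap W$ is nonmeager exactly when $O \cap W \neq \emptyset$. Thus $C_{n}(x) = \overline{O}$. In particular $C_{n}(x)$ is closed, and for open $W$,
\begin{equation} \label{hit}
C_{n}(x) \cap W \neq \emptyset \iff N_{n}(x) \cap W \text{ is nonmeager}.
\end{equation}
Since $\overline{O} \setminus O$ is nowhere dense, we also have that
\begin{equation} \label{generic}
C_{n}(x) \mathbin{\triangle} N_{n}(x) \text{ is meager}.
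\end{equation}

Now let $P$ be the cone over $M$, the compact metrizable space obtained from $M \times [0,1]$ by collapsing $M \times \{0\}$ to a point $v$. It contains $M \times (0,1]$ as a dense open subspace. For closed $C \subseteq M$, put
\[ \cone(C) = \{v\} \cup (C \times (0,1]) \subseteq P. \]
This set is closed, nonempty and contractible, even when $C$ is empty, and $P = \cone(M)$. Let $A_{n}(x) = \cone(C_{n}(x))$.

\begin{prop} \label{category}
Two points $x, y \in X$ lie in the same orbit if and only if some $h \in \operatorname{Homeo}(P)$ satisfies $h[A_{n}(x)] = A_{n}(y)$ for all $n$.
\end{prop}

\begin{proof}
Suppose $y = a \cdot x$. Then $N_{n}(y) = a N_{n}(x) = \lambda_{a}[N_{n}(x)]$, and since $\lambda_{a}$ is a homeomorphism of $M$, also $C_{n}(y) = \lambda_{a}[C_{n}(x)]$. So we may take $h$ to be the homeomorphism of $P$ induced by $\lambda_{a} \times \mathrm{id}_{[0,1]}$.

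Conversely, let $h$ be given. By \eqref{generic}, and since $G$ is comeager in $M$, there is a dense $G_{\delta}$ subset $D$ of $M$, contained in $G$, such that
\[ g \in C_{n}(w) \iff g^{-1} \cdot w \in U_{n} \]
for all $g \in D$, $n \in \mathbb{N}$ and $w \in \{x,y\}$. Both $D \times (0,1]$ and its preimage under $h$ are dense $G_{\delta}$ subsets of $P$, so they meet. That is, $h(g,t) = (g',t')$ for some $g, g' \in D$ and $t, t' \in (0,1]$. For every $n$,
\[ g^{-1} \cdot x \in U_{n} \iff (g,t) \in A_{n}(x) \iff (g',t') \in A_{n}(y) \iff (g')^{-1} \cdot y \in U_{n}. \]
The $U_{n}$ separate points, so $g^{-1} \cdot x = (g')^{-1} \cdot y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\Phi: X \to K(P \times S)$ by
\[ \Phi(x) = Z(A_{1}(x), A_{2}(x), \dots). \]
By Propositions \ref{coding} and \ref{category}, $x \mathrel{\mathsf{E}^{X}_{G}} y$ if and only if $\Phi(x)$ and $\Phi(y)$ are homeomorphic.

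As $Z$ is Borel, it remains to see that each map $x \mapsto A_{n}(x)$ is Borel. Let $V \subseteq P$ be open. If $v \in V$, then every $A_{n}(x)$ meets $V$. Otherwise $V \subseteq M \times (0,1]$, and its projection $W$ to $M$ is open. In this case $A_{n}(x)$ meets $V$ if and only if $C_{n}(x)$ meets $W$, which by \eqref{hit} means that $N_{n}(x) \cap W$ is nonmeager. But $N_{n}(x) \cap W$ is the section at $x$ of the Borel set
\[ \{ (w,g) \in X \times M \mid g \in G \cap W \text{ and } g^{-1} \cdot w \in U_{n} \}, \]
so by (d) this is a Borel condition on $x$. Hence $\Phi$ is a Borel reduction.
\end{proof}

\end{document}
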